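\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{corollary}{\bf Corollary}

\newcommand{\xH}{\mathbf{H}}
\newcommand{\hH}{\widehat{\mathbf{H}}}
\newcommand{\xX}{\mathbf{X}}
\newcommand{\xY}{\mathbf{Y}}
\newcommand{\xZ}{\mathbf{Z}}
\newcommand{\xG}{\mathbf{G}}
\newcommand{\xD}{\mathbf{D}}
\newcommand{\xS}{\mathbf{S}}
\newcommand{\xh}{\mathbf{h}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\xy}{\mathbf{y}}
\newcommand{\xz}{\mathbf{z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Degrees of Freedom of the $K$ User $M\times N$ MIMO Interference Channel: A Proof with $M+N$ Tones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the bounds of Gou and Jafar on the degrees of freedom of the time-varying $K$ user MIMO Gaussian interference channel with $M$ antennas per transmitter and $N$ antennas per receiver. One alignment scheme serves all $K$, $M$ and $N$. Over $M+N$ time slots in which the cross channels nearly agree, every transmitter uses the same $N$ Fourier tones and every receiver listens to the other $M$. Interference stays in the transmit tones. The desired signal passes through an $MN\times MN$ matrix, which is almost surely invertible because one of its instances is a permutation matrix. Each user obtains $\frac{MN}{M+N}$ degrees of freedom, and this implies the innerbound. The fading distribution need not have any symmetry. The outerbound is proved directly with one genie signal.
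\end{abstract}

\section{Introduction}
Interference alignment lets each user of a time-varying single antenna interference channel keep half a degree of freedom, however many users there are \cite{CJ}. Gou and Jafar \cite{GJ} extended this result to $M$ transmit and $N$ receive antennas. Write $R=\lfloor\frac{\max(M,N)}{\min(M,N)}\rfloor$. They showed that the total number of degrees of freedom $\eta$ equals $K\min(M,N)$ for $K\le R$, and that
\begin{equation}\label{eq:main}
\frac{R}{R+1}\min(M,N)K\;\le\;\eta\;\le\;\frac{\max(M,N)}{R+1}K\qquad\text{for }K>R.
\end{equation}
The two sides agree when one antenna number divides the other. The purpose of this paper is to give a simpler proof of this theorem.

\subsection{Motivating Example}
Take four users with one antenna per transmitter and two per receiver. To approach $\frac83$ degrees of freedom, the scheme of \cite{GJ} codes over $3(n+1)^8$ slots, with beamforming vectors that are monomials in eight diagonal matrices, and lets $n\to\infty$.

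Suppose instead that the cross channels are the same in three slots. Let each transmitter send $x_1$, $x_2$, $-x_1-x_2$, and let each receiver add its three outputs. All interference cancels. If $\xh(1),\xh(2),\xh(3)$ are the direct channel vectors, what remains is
\[
\big(\xh(1)-\xh(3)\big)x_1+\big(\xh(2)-\xh(3)\big)x_2+\text{noise},
\]
a generic $2\times2$ channel. Each user therefore gets two symbols in three slots. Equality of the cross channels is needed only up to the noise level, and in a long block almost all slots can be sorted into such triples. What replaces the parity check for arbitrary $M$ and $N$, and why is the resulting channel invertible?

We first recall the earlier approaches. The proof in \cite{GJ} builds an asymptotic alignment scheme for the single input multiple output (SIMO) channel, and then uses antenna splitting and reciprocity. Later forms of asymptotic alignment are tidier, because all transmitters share one monomial signal space \cite{Tutorial,SGGJ}. They still require a growing symbol extension and a rank argument for matrices of growing size. Ghasemi, Motahari and Khandani \cite{GMK} reached $\frac{MN}{M+N}$ degrees of freedom per user on almost all constant channels by means of the Khintchine--Groshev theorem. As noted in \cite{WGJ}, their scheme translates into an asymptotic linear scheme for time-varying channels.

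Matching time slots by their quantized channel states is the idea of ergodic alignment, due to Nazer, Gastpar, Jafar and Vishwanath \cite{NGJV}, who assume uniform phases. The work closest to ours, and the simplest earlier route to the innerbound that we know, is that of Lejosne, Slock and Yuan-Wu \cite{LSY}. They give an ergodic scheme for the SIMO channel. They then cover integer antenna ratios by combining it with the multiple input single output (MISO) result of \cite{NGJV} and with spatial scaling. The particular pattern used above, with equal cross channels and different direct channels, is also known. Jafar \cite[Theorem 5]{Blind} uses it over two slots for single antenna nodes, and Yuan, Sun and Jafar \cite[Section 3.1]{YSJ} use it in ergodic form for nodes with equally many transmit and receive antennas. We thus claim no novelty for the example or for the matching of slots.

\subsection{Overview of Results}
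We replace the parity check by a discrete Fourier transform of length $M+N$. A constant channel cannot move a signal from one tone to another, while a varying channel can. So if all transmitters use $N$ tones and all receivers use the other $M$, only the direct links survive. Invertibility of the resulting channel comes down to the fact that an integer between $0$ and $MN-1$ can be divided with remainder either by $M$ or by $N$.

This construction and its rank argument are our contribution. Compared with asymptotic alignment, the proof has no monomial precoders and no limit over symbol extensions. Compared with \cite{LSY}, it has one scheme in place of separate SIMO and MISO schemes and a scaling step. It also gives, with no extra work, the value $\frac{MN}{M+N}$ of \cite{GMK} for all antenna ratios. Fourier vectors have served related ends before, over matched slots in computation alignment \cite{NNW}, and for channels with intersymbol interference in \cite{Lee}.

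Theorem \ref{thm:outer} is the outerbound, Theorem \ref{thm:tones} is the alignment result, and Theorem \ref{thm:inner} and Corollary \ref{cor} complete the theorem of Gou and Jafar. Only textbook information theory is assumed. The separate results of \cite{GJ} on alignment with constant coefficients are outside our scope.

\section{System Model}
We use the model of \cite{GJ}. In slot $t$, Receiver $k\in\{1,\ldots,K\}$ observes
\[
\xY^{[k]}(t)=\sum_{j=1}^K\xH^{[kj]}(t)\xX^{[j]}(t)+\xZ^{[k]}(t),
\]
where $\xX^{[j]}(t)\in\mathbb{C}^M$, the matrix $\xH^{[kj]}(t)$ is $N\times M$, and the noise entries are i.i.d.\ $\mathcal{CN}(0,1)$. We call $\xH^{[kj]}$ a \emph{direct} matrix if $k=j$ and a \emph{cross} matrix otherwise. The channel coefficients are i.i.d.\ over links, antennas and time. Their distribution is bounded and continuous; of continuity we use only that it has no atoms. All nodes know the coefficients. The outerbound allows them to be known in advance, and the innerbound uses them causally.

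Transmitter $k$ has an independent message for Receiver $k$, and the total average transmit power is at most $\rho$. The sum capacity $C_\Sigma(\rho)$ is the supremum of $R_1+\cdots+R_K$ over rate tuples that are attainable with vanishing error probability as the block length grows. The number of degrees of freedom is
\[
\eta=\lim_{\rho\to\infty}\frac{C_\Sigma(\rho)}{\log\rho}.
\]
Our outerbounds hold for the upper limit and our innerbounds for the lower limit. Logarithms are natural.

We need two standard facts, which are proved in the Appendix.

{\it Fact 1:} A nonzero polynomial in independent atomless complex random variables is almost surely nonzero.

{\it Fact 2:} Consider a memoryless channel $\xy=\xG\xx+\xz$ on $\mathbb{C}^d$ in which $\xG$, $\xx$, $\xz$ are independent, $\xG$ is almost surely invertible and known to the receiver, and each entry of $\xz$ has second moment at most $2$. Random codebooks with i.i.d.\ $\mathcal{CN}(0,P)$ entries achieve every rate below
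\begin{equation}\label{eq:rate}
F(P)=\E\Big[\max\big\{0,\;d\log(P/2)+\log|\det\xG|^2\big\}\Big].
\end{equation}
For a fixed distribution of $\xG$, we have $\liminf_{P\to\infty}F(P)/\log P\ge d$.

\section{Outerbound on the Degrees of Freedom}
As in \cite{GJ}, we split a set of users into two cooperating groups and then average. Where \cite{GJ} quotes the two user theorem of \cite{JF}, we prove the required inequality by a genie argument of the usual kind.

\begin{theorem}\label{thm:outer}
For the $K$ user $M\times N$ MIMO interference channel, $\eta\le K\min(M,N)$. If $K>R$, then also $\eta\le\frac{\max(M,N)}{R+1}K$.
\end{theorem}

\begin{IEEEproof}
We show that for disjoint, possibly empty, sets of users $A$ and $B$, all achievable rates satisfy
\begin{equation}\label{eq:groups}
\sum_{k\in A\cup B}R_k\le\max(|A|N,|B|M)\log\rho+o(\log\rho).
\end{equation}
The choices $(|A|,|B|)=(1,0)$ and $(0,1)$ give the first claim. For the second, take $(1,R)$ if $M\le N$ and $(R,1)$ otherwise. Then any $R+1$ users have at most $\max(M,N)$ degrees of freedom, and we average over all sets of $R+1$ users.

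To prove \eqref{eq:groups}, reveal the messages of all other users and subtract their signals. Stacking the signals of each group gives, in each slot,
\[
\xY_A=\xH_{AA}\xX_A+\xH_{AB}\xX_B+\xZ_A,\qquad
\xY_B=\xH_{BA}\xX_A+\xH_{BB}\xX_B+\xZ_B.
\]
Fix $\epsilon>0$. Call a slot \emph{good} if $\xH_{AB}$ has full rank and its pseudoinverse satisfies $\|\xH_{AB}^+\|\le c$. By Fact 1, we can choose $c$ so that a slot is good with probability at least $1-\epsilon$. Put $\xD=\xH_{BB}\xH_{AB}^+$ in good slots and $\xD=\mathbf{0}$ in the others, and define the genie signal
\[
\xS=(\xH_{BB}-\xD\xH_{AB})\xX_B+\xZ_B-\xD\xZ_A.
\]
An observer of $(\xY_A,\xS)$ can decode the messages of $A$, rebuild $\xX_A$, form
\[
\xY_B=\xH_{BA}\xX_A+\xD(\xY_A-\xH_{AA}\xX_A)+\xS,
\]
and decode the messages of $B$.

Let $r_t\le KN$ be the rank of the channel matrix from $(\xX_A,\xX_B)$ to $(\xY_A,\xS)$ in slot $t$. In a good slot, $\xH_{BB}-\xD\xH_{AB}$ is $\xH_{BB}$ times the projection onto $\ker\xH_{AB}$, so
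\[
r_t\le|A|N+\dim\ker\xH_{AB}=\max(|A|N,|B|M).
\]
Condition on the whole channel sequence, and let $p_t$ be the conditional input power in slot $t$. The channel matrix is bounded, and the covariance of the noise $(\xZ_A,\xZ_B-\xD\xZ_A)$ is bounded and has determinant one. By the Gaussian entropy bound, the output entropy in slot $t$ exceeds the noise entropy by at most $r_t\log(1+p_t)+O(1)$. Here and below, $O(1)$ may depend on $\epsilon$ but not on $\rho$ or the code. For codes of large length $n$, Fano's inequality now gives
\begin{align*}
\sum_{k\in A\cup B}R_k&\le\frac1n\sum_{t=1}^n\E\big[r_t\log(1+p_t)\big]+O(1)\\
&\le\big(\max(|A|N,|B|M)+\epsilon KN\big)\log(1+\rho)+O(1).
\end{align*}
The second line uses $\log(1+p_t)\le\log(1+\rho)+p_t/\rho$ and $\frac1n\sum_t\E p_t\le\rho$. Since $\epsilon$ is arbitrary, \eqref{eq:groups} follows.
\end{IEEEproof}

{\it Remark:} The same proof applies to constant coefficients whenever the matrices $\xH_{AB}$ have full rank. In that case all slots are good.

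\section{Innerbound on the Degrees of Freedom}
We illustrate the scheme with $M=2$ and $N=3$. Take five slots with equal cross channels. All transmitters use tones $0,1,2$, and all receivers listen to tones $3,4$, where no interference arrives. The $f$th Fourier coefficient $\hH_f$ of a direct channel is a $3\times2$ matrix that shifts the signal up by $f$ tones. Each user therefore sees the $6\times6$ matrix
\[
\xG=\begin{bmatrix}\hH_3&\hH_2&\hH_1\\ \hH_4&\hH_3&\hH_2\end{bmatrix},
\qquad\text{one instance of which is}\qquad
\left[\begin{array}{cc|cc|cc}
1&0&0&0&0&0\\
0&0&0&0&1&0\\
0&0&0&1&0&0\\ \hline
0&0&1&0&0&0\\
0&1&0&0&0&0\\
0&0&0&0&0&1
\end{array}\right].
\]
This instance is a permutation matrix, so $\det\xG$ is a nonzero polynomial and each user gets $\frac65$ degrees of freedom. The general case is the same.

\begin{theorem}\label{thm:tones}
For all $K$, $M$ and $N$, the users of the time-varying $K$ user $M\times N$ MIMO interference channel can simultaneously achieve $\frac{MN}{M+N}$ degrees of freedom each.
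\end{theorem}

\begin{IEEEproof}
Fix $\rho$. Put $L=M+N$, $\omega=e^{2\pi i/L}$ and $P=\rho/(KMN)$.

1) {\it Sorting the slots.} The vector of all cross coefficients lies in a bounded set. Partition this set into finitely many cells, in each of which every coefficient is within $\rho^{-1/2}$ of a fixed value. The slots that fall in a given cell form an i.i.d.\ subchannel. Its direct matrices have their original distribution and are independent of its cross matrices.

We use a separate code for each cell of positive probability, as in \cite{GV}. By the law of large numbers, a cell of probability $q$ receives $qn+o(n)$ of the first $n$ slots. Hence a rate that is achievable in every cell is achievable overall. Fix a cell and take its slots $L$ at a time, labelling the slots of a block $t=0,\ldots,L-1$.

2) {\it Removing the interference.} In each block, Transmitter $j$ takes $N$ vectors $\xx^{[j]}_0,\ldots,\xx^{[j]}_{N-1}\in\mathbb{C}^M$ from a codebook with i.i.d.\ $\mathcal{CN}(0,P)$ entries. It sends, with power $\rho/K$,
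\[
\xX^{[j]}(t)=\sum_{v=0}^{N-1}\omega^{vt}\,\xx^{[j]}_v .
\]
For $u=0,\ldots,M-1$, Receiver $k$ computes
\begin{equation}\label{eq:tones}
\frac1L\sum_{t=0}^{L-1}\omega^{-(N+u)t}\,\xY^{[k]}(t)
=\sum_{j=1}^K\sum_{v=0}^{N-1}\hH^{[kj]}_{N+u-v}\,\xx^{[j]}_v+\text{noise},
\qquad
\hH^{[kj]}_f\triangleq\frac1L\sum_{t=0}^{L-1}\omega^{-ft}\,\xH^{[kj]}(t).
\end{equation}
The index $f=N+u-v$ always lies in $\{1,\ldots,L-1\}$, so a constant matrix contributes nothing to $\hH^{[kj]}_f$. For $j\ne k$, the entries of $\hH^{[kj]}_f$ therefore have modulus at most $\rho^{-1/2}$. Each entry of \eqref{eq:tones} thus contains interference of power at most $KMN\cdot P/\rho=1$ and noise of power $1/L$. Stacking over $u$ gives a channel $\xy=\xG\xx+\xz$ on $\mathbb{C}^{MN}$, with $\xG$, $\xx$, $\xz$ independent, where each entry of $\xz$ has second moment at most $2$ and
\[
\xG=\Big[\hH^{[kk]}_{N+u-v}\Big]_{0\le u<M,\ 0\le v<N}.
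\]

3) {\it Recovering the desired signal.} The determinant of $\xG$ is a polynomial in the entries of $\xH^{[kk]}(0),\ldots,\xH^{[kk]}(L-1)$. We exhibit a point where it is nonzero. Number the receive antennas $a=0,\ldots,N-1$ and the transmit antennas $b=0,\ldots,M-1$. Since the Fourier transform is invertible, there is a point at which
\[
\hH^{[kk]}_f(a,b)=1(f=N+Nb-Ma),\qquad f=0,\ldots,L-1,
\]
where $1(\cdot)$ indicates equality of integers. At this point, the entry of $\xG$ in row $(u,a)$ and column $(v,b)$ is
\[
1(u+Ma=v+Nb).
\]
Both $u+Ma$ and $v+Nb$ run through $0,\ldots,MN-1$ exactly once, so $\xG$ is a permutation matrix there. By Fact 1, the random matrix $\xG$ is almost surely invertible.

By Fact 2, each user achieves any rate below $F(P)/L$ per slot, with $d=MN$ in \eqref{eq:rate}. The distribution of $\xG$, and hence the function $F$, depends neither on the cell nor on $\rho$. Letting $\rho\to\infty$ gives $MN/L$ degrees of freedom per user.
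\end{IEEEproof}

The innerbound of Gou and Jafar follows.

\begin{theorem}\label{thm:inner}
For the time-varying $K$ user $M\times N$ MIMO interference channel, $\eta\ge K\min(M,N)$ if $K\le R$, and $\eta\ge\frac{R}{R+1}\min(M,N)K$ if $K>R$.
\end{theorem}

\begin{IEEEproof}
1) $K\le R$: We zero force in each slot. If $KM\le N$, Receiver $k$ projects onto $M$ orthonormal vectors that are orthogonal to the $(K-1)M$ columns of its cross matrices. If $KN\le M$, Transmitter $k$ sends along $N$ orthonormal vectors that are annihilated by the $(K-1)N$ rows of its cross matrices. In either case, choose these vectors from the cross matrices alone and make them the columns of $\mathbf{U}$. User $k$ then has no interference, white noise, and the square channel matrix $\mathbf{U}^\dagger\xH^{[kk]}$ or $\xH^{[kk]}\mathbf{U}$. This matrix is the identity when $\xH^{[kk]}=\mathbf{U}$ or $\mathbf{U}^\dagger$, respectively. By Fact 1, applied conditionally on $\mathbf{U}$, it is almost surely invertible. Fact 2 gives $\min(M,N)$ degrees of freedom per user.

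2) $K>R$: Let $\beta=\frac{\max(M,N)}{\min(M,N)}\ge R$. Theorem \ref{thm:tones} gives
\[
\eta\ge\frac{MN}{M+N}K=\frac{\beta}{\beta+1}\min(M,N)K\ge\frac{R}{R+1}\min(M,N)K,
\]
as required.
\end{IEEEproof}

\begin{corollary}\label{cor}
If $\frac{\max(M,N)}{\min(M,N)}=R$ is an integer, then $\eta=K\min(M,N)$ for $K\le R$ and $\eta=\frac{R}{R+1}\min(M,N)K$ for $K>R$.
\end{corollary}

\begin{IEEEproof}
Since $\max(M,N)=R\min(M,N)$, the bounds of Theorems \ref{thm:outer} and \ref{thm:inner} coincide.
\end{IEEEproof}

{\it Remark:} Let $g=\gcd(M,N)$ and $K\ge(M+N)/g$. Take $|A|=M/g$ and $|B|=N/g$ in \eqref{eq:groups} and average. Together with Theorem \ref{thm:tones}, this gives $\eta=\frac{MN}{M+N}K$, the time-varying counterpart of the characterization in \cite{GMK}.

{\it Remark:} As in other ergodic schemes, the $M+N$ slots of a block are in general far apart, and the wait between them grows with $\rho$. The symbol extensions of \cite{GJ} do not depend on $\rho$. This difference has no effect on $\eta$, because $C_\Sigma(\rho)$ allows arbitrarily long codes at each fixed $\rho$.

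\section{Conclusion}
We have proved the degrees of freedom bounds of Gou and Jafar for all $K$, $M$ and $N$ under their original assumptions. Once the slots are sorted by their cross channels, a fixed split of $M+N$ tones between transmitters and receivers aligns all interference. A single permutation matrix then shows that the desired signal can be recovered.

\appendix[Proofs of Facts 1 and 2]
{\it Fact 1:} Use induction on the number of variables, viewing the polynomial as a polynomial in the last one. Its leading coefficient is almost surely nonzero by the induction hypothesis. Given the other variables, it then has finitely many roots, and an atomless variable avoids them almost surely.

{\it Fact 2:} Let $\xx\sim\mathcal{CN}(\mathbf{0},P\mathbf{I})$ and fix an invertible value of $\xG$. Then $h(\xx)=d\log(\pi eP)$, while
\[
h(\xx\mid\xy)\le h(\xx-\xG^{-1}\xy)=h(\xz)-\log|\det\xG|^2\le d\log(2\pi e)-\log|\det\xG|^2 .
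\]
Mutual information is also nonnegative, so averaging over $\xG$ gives $I(\xx;\xy,\xG)\ge F(P)$. Shannon's coding theorem states that, on a memoryless channel, an i.i.d.\ random codebook has vanishing average error probability at every rate below the mutual information between input and output \cite{Gallager}. This proves the first claim. When the theorem is applied to several users, the error probability is averaged over all their independent codebooks, so one choice of codebooks serves all of them. Finally, the integrand in \eqref{eq:rate} is nonnegative, and after division by $\log P$ it tends to $d$ almost surely. Fatou's lemma gives the second claim.

\end{document}
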